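\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remintro}{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hmax}{\Hom_{\mathrm{max}}}
\newcommand{\Hit}{\Hom_{\mathrm{Hitchin}}}
\newcommand{\moins}{\smallsetminus}

\title[Convex cones and maximal representations]{Convex Cones and the
Components of Symplectic Maximal Representations}
\author{Claude}
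\date{Autonomous unpublished manuscript}
\keywords{Surface groups, maximal representations, Anosov representations, Euler class}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guichard and Wienhard that the
characteristic classes of the Anosov bundle distinguish the non-Hitchin
components of maximal representations into $\Sp(2n,\RR)$, and that every
component contains a standard or a hybrid representation. For $\Sp(4,\RR)$, the
convex cone over the limit curve splits the flat bundle into two plane bundles
on the surface itself. The Euler class of a hybrid representation is then given
by the Poincar\'e--Hopf formula. As in the original proof, the total number of
components is taken from Higgs bundle theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\geq2$, with fundamental
group $\Gamma$. The Toledo invariant of a representation
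$\rho:\Gamma\to\Sp(2n,\RR)$ is the degree of the associated flat bundle
$E_\rho$, for a complex structure compatible with the symplectic form $\omega$.
One calls $\rho$ \emph{maximal} if this degree takes its largest possible value
$n(g-1)$. The space $\Hmax$ of maximal representations contains the union $\Hit$
of the Hitchin components.

The components of $\Hmax$ were counted by Gothen \cite{Gothen} for $n=2$, and by
Garc\'ia-Prada, Gothen and Mundet i Riera \cite{GGM} for $n\geq3$. This count
does not say in which component a given representation lies. Guichard and
Wienhard \cite{GW} answered that question by means of the Anosov property, and
found explicit representations in all components. We give a simpler proof of
their result.

\subsection{Maximal representations into $\Sp(2n,\RR)$}

Let $\pi:T^1\Sigma\to\Sigma$ be the unit tangent bundle. The Anosov structure of
a maximal representation $\rho$ provides a Lagrangian subbundle
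$L_\rho\subset\pi^*E_\rho$, with Stiefel--Whitney classes $sw_1(\rho)$ and
$sw_2(\rho)$.

By the Gysin sequence, $\pi^*$ embeds $\h^i(\Sigma;\FF_2)$ in
$\h^i(T^1\Sigma;\FF_2)$, with index two for $i=1$. The image of
$\h^2(\Sigma;\ZZ)$ in $\h^2(T^1\Sigma;\ZZ)$ is cyclic of order $2g-2$, generated
by the image $[\Sigma]$ of the orientation class. Choose a spin structure, that
is, a class $v\in\h^1(T^1\Sigma;\FF_2)\moins\h^1(\Sigma;\FF_2)$. We call a pair
$(w_1,w_2)\in\h^1(T^1\Sigma;\FF_2)\times\h^2(T^1\Sigma;\FF_2)$
\emph{admissible} if
\[
w_1+nv\in\h^1(\Sigma;\FF_2)\quad\text{and}\quad
w_2+(n-1)\,v\,w_1\in\h^2(\Sigma;\FF_2).
\]
This condition does not depend on $v$, and $2^{2g+1}$ pairs satisfy it.

\begin{thmintro}[{\cite[Theorem~6]{GW}}]\label{thm:A}
For $n\geq3$, the map $(sw_1,sw_2)$ induces a bijection from
$\pi_0(\Hmax\moins\Hit)$ onto the set of admissible pairs.
\end{thmintro}

When $n=2$ and $sw_1(\rho)=0$, the plane bundle $L_\rho$ is orientable. We write
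$e(\rho)\in\h^2(T^1\Sigma;\ZZ)$ for its Euler class, the orientation being the
one of Definition~\ref{def:euler}.

\begin{thmintro}[{\cite[Theorem~7]{GW}}]\label{thm:B}
Let $n=2$.
\begin{enumerate}
\item The Euler class $e$ induces a bijection from the set of non-Hitchin
components on which $sw_1=0$ onto the image of $\h^2(\Sigma;\ZZ)$ in
$\h^2(T^1\Sigma;\ZZ)$.
\item The map $(sw_1,sw_2)$ induces a bijection from the set of components on
which $sw_1\neq0$ onto the set of admissible pairs with $w_1\neq0$.
\end{enumerate}
\end{thmintro}

These statements adjust those of \cite{GW} in two places. Both adjustments are
necessary.

\begin{remintro}
In \cite[Theorem~3]{GW} the second constraint reads $w_2\in\h^2(\Sigma;\FF_2)$.
This agrees with ours if $n$ is odd or $w_1=0$. In the remaining case the term
$v\,w_1$ cannot be dropped: integration along the fibers sends it to $w_1\neq0$,
so it does not come from $\Sigma$. The representations of
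Section~\ref{sec:twisted} show that this term does occur. Adding it to $w_2$
identifies our set of pairs with that of \cite{GW}.
\end{remintro}

\begin{remintro}
In \cite[Section~4.4]{GW}, $L_\rho$ is oriented by prescribing an orientation of
the attracting Lagrangian of one element. Conjugating $\rho$ by an element of
$\Sp(4,\RR)$ which reverses this Lagrangian changes the sign of the resulting
class, but not the component. The sign matters, since $(g-1+k)[\Sigma]$ and
$(g-1+k')[\Sigma]$ are opposite when $k+k'=2g-2$. An intrinsic rule for the
orientation is therefore needed. With ours, hybrid representations have the
Euler classes computed in \cite{GW}.
\end{remintro}

\subsection{Model representations}

Standard and hybrid representations are recalled in Section~\ref{sec:examples}.

\begin{thmintro}[{\cite[Theorems~11 and~14]{GW}}]\label{thm:C}
For $n\geq3$, each component of $\Hmax$ contains a standard representation. For
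$n=2$, each component contains a standard or a hybrid representation.
\end{thmintro}

\subsection{Comparison with earlier work}

The model representations, and the plan of comparing their invariants with the
known number of components, are those of \cite{GW}. We use no result of that
paper. We quote the same basic facts on limit curves and on Hitchin
representations, and the same count, which serves only as an upper bound and is
not reproved here.

The hard step in \cite{GW} is the Euler class of a hybrid representation. It is
obtained from connectedness theorems for spaces of equivariant positive curves,
a central extension of $\Gamma$, the Mayer--Vietoris sequence of $T^1\Sigma$,
and an explicit clutching matrix. We replace all of this by one observation:
each point of the convex cone over the limit curve splits $\RR^4$ into two
symplectic planes. Convexity makes all choices homotopic, and the cone of a
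subsurface lies in the cone of the surface. What remains is a weighted count of
the zeros of a vector field. The same count shows that hybrid representations
are maximal, so no gluing theorem for the Toledo invariant is needed. The
constraints on the invariants come out as a consequence.

The cone itself is not new. Under the local isomorphism between $\Sp(4,\RR)$ and
$\SO(2,3)$, it gives the convex hull in $\HH^{2,2}$ of a negative limit set.
Such hulls were studied by Danciger, Gu\'eritaud and Kassel \cite{DGK},
following Mess \cite{Mess} and Barbot and M\'erigot \cite{BM}. The closest work
to ours is that of Collier, Tholozan and Toulisse \cite{CTT}, who construct an
equivariant maximal surface in $\HH^{2,2}$ by means of Higgs bundles and read
the component from its normal bundle. Here any continuous equivariant map to the
cone takes the place of that surface, and this freedom is what allows cutting
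and pasting. Our splitting is a topological counterpart of the splitting of
Higgs bundles into line bundles in \cite{Gothen}. Kydonakis \cite{Kyd}
constructs hybrid Higgs bundles by analytic gluing and compares their invariants
with those of \cite{GW}.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} states the results we quote, and
Section~\ref{sec:examples} describes the models. The splitting and the Euler
class are constructed in Section~\ref{sec:invariants}.
Section~\ref{sec:computations} contains the computations and the proofs of the
three theorems.

\section{Preliminaries}\label{sec:prelim}

We fix a hyperbolic metric, so that $\Sigma=\Gamma\backslash\HH^2$, and put
$S^1=\partial\HH^2$. The forward endpoint of $u\in T^1\HH^2$ is denoted by
$u^+$. The attracting and repelling fixed points of
$\gamma\in\Gamma\moins\{1\}$ are denoted by $\gamma^+$ and $\gamma^-$.

\subsection{Limit curves}

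The Anosov property of maximal representations \cite[Section~6]{BILW},
\cite[Theorem~8]{BIW} and its stability \cite[Proposition~2.1]{Labourie},
\cite[Theorem~5.13]{GW2} are used in the following form.

\begin{thm}\label{thm:curve}
A maximal representation $\rho$ has a continuous equivariant \emph{limit curve}
$\xi$, from $S^1$ to the space of Lagrangians, with these properties.
\begin{enumerate}
\item Distinct points have transverse images. In symplectic coordinates where
$\xi(t_0)=0\oplus\RR^n$, write $\xi(t)$ for $t\neq t_0$ as the graph of a
symmetric matrix $M(t)$. Then $M(t')-M(t)$ is definite whenever $t\neq t'$.
\item For $\gamma\neq1$, the space $\xi(\gamma^+)$ is the sum of the generalized
eigenspaces of $\rho(\gamma)$ for the eigenvalues of modulus greater than $1$.
\item The curve $\xi$ depends continuously on $\rho$.
\end{enumerate}
\end{thm}

The bundle $L_\rho$ has fiber $\xi(u^+)$ at $u$. By (3), its isomorphism class
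is locally constant in $\rho$. By (2) and the density of attracting points,
\emph{if two maximal representations agree on a non-elementary subgroup, their
limit curves agree on its limit set}.

Maximal representations $\iota:\Gamma\to\SL(2,\RR)$ are called \emph{Fuchsian}.
They are the lifts of the holonomies of hyperbolic structures with a given
orientation \cite{Goldman}, and their limit curves $\xi_\iota$ are
homeomorphisms onto $\PP(\RR^2)$. We identify $\h^1(\Sigma;\FF_2)$ with
$\Hom(\Gamma,\{\pm1\})$. If $a$ lies in this group, $a\iota$ is again Fuchsian.

\subsection{The number of components}

Let $\phi:\SL(2,\RR)\to\Sp(2n,\RR)$ be the action on $\mathrm{Sym}^{2n-1}\RR^2$.
For the appropriate sign of the invariant form, $\phi\circ\iota$ is maximal for
every Fuchsian $\iota$ \cite{BILW}. The components containing these
\emph{irreducible Fuchsian representations} are the Hitchin components.

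\begin{thm}[{\cite[Theorem~1.5]{Labourie}}]\label{thm:lox}
If $\rho\in\Hit$ and $\gamma\neq1$, the eigenvalues of $\rho(\gamma)$ are real
and have pairwise distinct moduli.
\end{thm}

\begin{thm}[{\cite[p.~824]{Gothen}, \cite[Theorem~1.1]{GGM}}]\label{thm:count}
The space $\Hmax$ has $3\cdot2^{2g}$ components if $n\geq3$, and
$3\cdot2^{2g}+2g-4$ components if $n=2$.
\end{thm}

The references count components modulo conjugation. This gives the same number,
as $\Sp(2n,\RR)$ is connected and maximal representations are reductive
\cite{BIW}.

By Theorem~\ref{thm:lox}, the sign of the dominant eigenvalue of $\rho(\gamma)$
is constant on each Hitchin component. So the $2^{2g}$ representations
$\phi\circ(a\iota)=a\cdot(\phi\circ\iota)$ lie in distinct components, and
\begin{equation}\label{eq:bound}
\#\pi_0(\Hmax\moins\Hit)\leq
\begin{cases}2^{2g+1}&\text{if }n\geq3,\\ 2^{2g+1}+2g-4&\text{if }n=2.\end{cases}
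\end{equation}

\section{Examples of representations}\label{sec:examples}

We recall the models of \cite[Section~3]{GW}. Fix a Fuchsian representation
$\iota$.

\subsection{Standard representations}

These are the irreducible Fuchsian representations and the \emph{twisted
diagonal} ones $\iota\otimes\Theta$, where $\Theta:\Gamma\to\mathrm{O}(n)$. We
only need diagonal $\Theta$, that is, the sums
\begin{equation}\label{eq:sum}
a_1\iota\oplus\dots\oplus a_n\iota,\qquad a_i\in\h^1(\Sigma;\FF_2).
\end{equation}
They are maximal because degrees add. For $n\geq2$ they are not Hitchin, by
Theorem~\ref{thm:lox}.

\subsection{Hybrid representations}\label{sec:hybrid}

Let $n=2$ and $1\leq k\leq2g-3$. Put $r=1$ if $k$ is odd and $r=2$ if $k$ is
even. Cut $\Sigma$ along $r$ disjoint oriented separating simple closed
geodesics $\gamma_j$ into pieces $\Sigma_0,\dots,\Sigma_r$ such that
\[
\chi(\Sigma_0)=-k,\qquad \partial\Sigma_j=\gamma_j\quad\text{for }j\geq1.
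\]
This is possible: give $\Sigma_0$ genus $(k+2-r)/2$, which leaves genus at least
$r$ for the other pieces. The group $\Gamma$ is the amalgam of
$\Gamma_0=\pi_1(\Sigma_0)$ with the groups $\Gamma_j=\pi_1(\Sigma_j)$ over the
subgroups $\langle\gamma_j\rangle$.

Put $\rho_0=\phi\circ\iota$, and let $\lambda_j^{\pm1}$ be the eigenvalues of
$\iota(\gamma_j)$, with $|\lambda_j|>1$. Using Fenchel--Nielsen coordinates,
deform $\iota$ to a Fuchsian representation $\iota_j$ for which $\gamma_j$ is
three times as long. Then $\rho_0(\gamma_j)$ and
$(\iota_j\oplus\iota)(\gamma_j)$ both have the simple eigenvalues
$\lambda_j^{\pm3},\lambda_j^{\pm1}$, so they are conjugate in $\Sp(4,\RR)$. Let
$\rho_j$ be any conjugate of $\iota_j\oplus\iota$ with
$\rho_j(\gamma_j)=\rho_0(\gamma_j)$. The representation which equals $\rho_j$ on
$\Gamma_j$ for $0\leq j\leq r$ is a \emph{hybrid representation of type $k$}.

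Note that each $\rho_j$ is a maximal representation of the whole group $\Gamma$.

\section{Topological invariants}\label{sec:invariants}

In this section $\rho:\Gamma\to\Sp(4,\RR)$ is maximal, with limit curve $\xi$.
We orient $\xi$, use the cone over $\xi$ to split $E_\rho$, and deduce an
integer which determines the Euler class.

\subsection{Orienting the limit curve}

For Lagrangians $L$, $L'$ with bases $(x_1,x_2)$, $(x_1',x_2')$, put
$D(L,L')=\det(\omega(x_i,x_j'))$. This is symmetric in $L$ and $L'$, and its
sign depends only on their orientations.

\begin{lem}\label{lem:orient}
The planes $\xi(t)$ admit exactly two continuous orientations. For both,
$D(\xi(t),\xi(t'))>0$ whenever $t\neq t'$.
\end{lem}

\begin{proof}
In the coordinates of Theorem~\ref{thm:curve}(1), use the standard basis of
$\xi(t_0)=0\oplus\RR^2$ and lift the standard basis of $\RR^2\oplus0$ to the
graphs. Then $D(\xi(t),\xi(t_0))=1$ and
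$D(\xi(t),\xi(t'))=\det(M(t')-M(t))>0$. The resulting orientation is continuous,
since away from any point $t_1$ it is characterized by $D(\xi(t),\xi(t_1))>0$.
As $S^1$ is connected, the only other one is its opposite.
\end{proof}

The group $\Gamma$ permutes the two orientations, and $sw_1(\rho)=0$ exactly
when it preserves them. An element $\gamma\neq1$ preserves them if and only if
$\det\rho(\gamma)|_{\xi(\gamma^+)}>0$. For the rest of this section, assume that
$sw_1(\rho)=0$ and orient $\xi$.

\subsection{The convex cone}

Define a symmetric pairing on the $2$-forms of $\RR^4$ by
$\alpha\wedge\beta=\langle\alpha,\beta\rangle\,\omega\wedge\omega$. To a
Lagrangian $L$ with basis $(x_1,x_2)$ attach the form
$\alpha=\omega(x_1,\cdot)\wedge\omega(x_2,\cdot)$. Up to a positive factor, it
depends only on the oriented plane $L$. If $\alpha'$ is attached to $L'$, then
\begin{equation}\label{eq:plucker}
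\langle\alpha,\omega\rangle=0,\qquad \alpha(x_1',x_2')=D(L,L'),\qquad
\langle\alpha,\alpha'\rangle=-\tfrac12D(L,L').
\end{equation}
The second formula is the definition of the wedge product. Both sides of the
third vanish if $L\cap L'\neq0$. If $L$ and $L'$ are transverse, we may assume
that $(x_1,x_2,x_1',x_2')$ is a symplectic basis. In the dual basis
$(e^1,e^2,f^1,f^2)$ we then have $\omega=e^1\wedge f^1+e^2\wedge f^2$,
$\alpha=f^1\wedge f^2$ and $\alpha'=e^1\wedge e^2$, which gives the first and
third formulas.

Let $\alpha_t$ be the form of Euclidean norm one attached to the oriented plane
$\xi(t)$. For a closed set $\Lambda\subset S^1$, let $C(\xi,\Lambda)$ be the set
of all forms
\[
s=\int_\Lambda\alpha_t\,d\mu(t),
\]
where $\mu$ is a finite positive measure whose support has at least two points.
This is a convex cone. It grows with $\Lambda$, depends only on the oriented
curve $\xi|_\Lambda$, and is invariant under the stabilizer of $\Lambda$ in
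$\Gamma$. We put $C(\xi)=C(\xi,S^1)$.

\begin{lem}\label{lem:split}
Each $s\in C(\xi)$ determines an $\omega$-orthogonal splitting into planes
\[
\RR^4=N_+(s)\oplus N_-(s).
\]
It depends only on $s$, continuously and $\Sp(4,\RR)$-equivariantly, and
$N_\pm(-s)=N_\mp(s)$. For every $t\in S^1$, the projections $p_\pm$ restrict to
isomorphisms $\xi(t)\to N_\pm(s)$. If $N_\pm(s)$ are oriented by $\omega$, then
$p_+$ preserves the orientation.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:orient} and \eqref{eq:plucker}, $\langle s,\omega\rangle=0$
and $\langle s,s\rangle<0$. Rescale $s$ so that $\langle s,s\rangle=-1$. The
forms $\omega\pm s$ are then nonzero and have square zero, so they have rank
two. Put $N_\pm=\ker(\omega\mp s)$. These planes are complementary, because the
sum of the two forms is nondegenerate. They are orthogonal, because
$\omega(x,y)=s(x,y)=-\omega(x,y)$ for $x\in N_+$ and $y\in N_-$.

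The form $\omega\pm s$ has kernel $N_\mp$ and equals $2\omega$ on $N_\pm$. Hence
for a positive basis $(x_1,x_2)$ of $\xi(t)$,
\[
2\,\omega(p_\pm x_1,p_\pm x_2)=(\omega\pm s)(x_1,x_2)=\pm s(x_1,x_2).
\]
Finally $s(x_1,x_2)>0$, again by Lemma~\ref{lem:orient} and \eqref{eq:plucker}.
\end{proof}

\subsection{An Euler class}

A \emph{cone section} is a continuous equivariant map $s:\HH^2\to C(\xi)$. By
Lemma~\ref{lem:split}, it yields a splitting $E_\rho=N_+\oplus N_-$ into
oriented plane bundles over $\Sigma$. Let $e_\pm\in\ZZ$ be their Euler numbers.

\begin{prop}\label{prop:descent}
Cone sections exist, and $e_\pm$ do not depend on which one is used. These
integers are constant along paths of maximal representations with continuously
oriented limit curves. They are exchanged when the orientation of $\xi$ is
reversed. Moreover $e_++e_-=2g-2$, and $L_\rho\cong\pi^*N_+$ as oriented bundles.
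\end{prop}

\begin{proof}
Choose $t_1\neq t_2$ in $S^1$, and a continuous compactly supported function
$f\geq0$ on $\HH^2$ whose translates have positive sum. Then
\[
s(z)=\sum_{\gamma\in\Gamma}f(\gamma^{-1}z)\,\rho(\gamma)\cdot(\alpha_{t_1}+\alpha_{t_2})
\]
is a cone section, and it varies continuously along a path of representations.
Any two cone sections are joined by a segment of cone sections. Reversing the
orientation replaces $s$ by $-s$. The sum $e_++e_-$ is the degree of $E_\rho$,
and $p_+$ is the required isomorphism.
\end{proof}

\begin{defi}\label{def:euler}
Put $d(\rho)=\frac12|e_+-e_-|$. We give $L_\rho$ an orientation for which
$e_+\geq e_-$, and let $e(\rho)$ be its Euler class.
\end{defi}

By Proposition~\ref{prop:descent}, $d$ and $e$ are constant on components, and
\begin{equation}\label{eq:euler}
e(\rho)=(g-1+d(\rho))\,[\Sigma].
\end{equation}
If $d(\rho)=0$, both orientations are allowed, and they give the same class.

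\section{Computations of the invariants}\label{sec:computations}

We first express $e_\pm$ through winding numbers and deduce the invariants of
hybrid representations. We then treat the sums \eqref{eq:sum} and conclude.

\subsection{Winding numbers}

Orient $S^1$ and the fibers of $T^1\Sigma$ clockwise. If $N$ is an oriented
plane, orient $\PP(N)$ counterclockwise. The \emph{winding number} of a map from
one of the former circles to $\PP(N)$ is its degree.

\begin{lem}\label{lem:PH}
Cut $\Sigma$ along disjoint oriented simple closed geodesics into pieces
$\Sigma_j$, and let $N$ be an oriented plane bundle over $\Sigma$. Let
$f_j:T^1\Sigma|_{\Sigma_j}\to\PP(N)$ be continuous maps over $\Sigma_j$, with
winding number $m_j$ on the fibers. Suppose that the maps of adjacent pieces
agree on the velocity vectors of their common geodesics. Then the Euler number
of $N$ is $\frac12\sum_j m_j|\chi(\Sigma_j)|$.
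\end{lem}

\begin{proof}
Extend the velocity of the geodesics to a unit vector field $X$ on $\Sigma$ with
finitely many singular points. By the Poincar\'e--Hopf theorem, the indices of
$X$ in $\Sigma_j$ add up to $\chi(\Sigma_j)$. The maps $f_j\circ X$ fit together
to a section of $\PP(N)$ away from the singular points. Its index at a singular
point of $\Sigma_j$ is $-m_j$ times that of $X$. The sum of all its indices is
the Euler number of the circle bundle $\PP(N)$, which is twice that of $N$.
\end{proof}

Let $\rho$ and $\xi$ be as in Section~\ref{sec:invariants}, and suppose that
there is a continuous equivariant curve of lines $\ell(t)\subset\xi(t)$. For
$s\in C(\xi)$, Lemma~\ref{lem:split} gives two loops
\[
S^1\longrightarrow\PP(N_\pm(s)),\qquad t\longmapsto p_\pm\ell(t).
\]
Their winding numbers $m_\pm$ do not depend on $s$, because $C(\xi)$ is convex.
Apply Lemma~\ref{lem:PH} to the uncut surface and the maps
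$u\mapsto p_\pm\ell(u^+)$. This gives
\begin{equation}\label{eq:m}
e_\pm=(g-1)\,m_\pm,\qquad\text{and hence}\qquad m_++m_-=2.
\end{equation}

\begin{lem}\label{lem:wind}
Let $\iota$ be Fuchsian, and let $\iota'$ be a Fuchsian deformation of $\iota$.
The following representations have $sw_1=0$.
\begin{enumerate}
\item For $\rho=\iota'\oplus\iota$ and $\ell=\xi_{\iota'}\oplus0$, one has
$m_+=m_-=1$. Thus $d(\rho)=0$.
\item For $\rho=\phi\circ\iota$ and $\ell(t)=\RR x^3$, where $x$ spans
$\xi_\iota(t)$, one has $\{m_+,m_-\}=\{3,-1\}$. Thus $d(\rho)=2g-2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Here $\xi=\xi_{\iota'}\oplus\xi_\iota$, so $L_\rho\cong L_\iota\oplus L_\iota$
is orientable. The symplectic involution $\mathrm{Id}\oplus(-\mathrm{Id})$
preserves each $\xi(t)$ and reverses its orientation. So it sends $s$ to $-s$,
and exchanges the oriented planes $N_+(s)$ and $N_-(s)$. It fixes $\ell$, whence
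$m_+=m_-$. Now use \eqref{eq:m}.

(2) Here $\xi(t)=x^2\cdot\RR^2\subset\mathrm{Sym}^3\RR^2$. The connected group
$\SL(2,\RR)$ preserves this family of planes, hence its orientation, so
$sw_1=0$. Averaging some $\alpha_t$ over $\SO(2)$ gives an $\SO(2)$-invariant
$s\in C(\xi)$. The planes $N_\pm(s)$ are then invariant. They are therefore the
two irreducible summands of $\mathrm{Sym}^3\RR^2$, on which a rotation of angle
$\theta$ acts with angles $\pm3\theta$ and $\pm\theta$. As $t$ goes around $S^1$,
the vector $x$ makes a half turn. Thus $\{|m_+|,|m_-|\}=\{3,1\}$, and
\eqref{eq:m} determines the signs.
\end{proof}

\subsection{Hybrid representations}

\begin{prop}\label{prop:hybrid}
A hybrid representation $\rho$ of type $k$ is maximal, with $sw_1(\rho)=0$ and
$d(\rho)=k$.
\end{prop}

\begin{proof}
We keep the notation of Section~\ref{sec:hybrid}. Let $\xi_j$ be the limit curve
of $\rho_j$, let $\ell_j\subset\xi_j$ be the curve of lines of
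Lemma~\ref{lem:wind}, and let $\Lambda_j$ be the limit set of $\Gamma_j$. Orient
$\xi_0$ so that its winding numbers are $(m_+,m_-)=(3,-1)$. For $j\geq1$, the
curves $\xi_j$ and $\xi_0$ agree at $\gamma_j^+$ and $\gamma_j^-$. Orient
$\xi_j$ so that their orientations agree at $\gamma_j^+$. By
Lemma~\ref{lem:orient} they also agree at $\gamma_j^-$.

\smallskip
\emph{Step 1: a splitting of $E_\rho$.} Put $C_j=C(\xi_j,\Lambda_j)$, and for
$j\geq1$ put
\[
Q_j=C(\xi_0,\{\gamma_j^+,\gamma_j^-\})\subset C_0\cap C_j.
\]
Inside the flat bundle of $2$-forms on $E_\rho$, the cone $C_j$ defines a flat
bundle of convex sets over $\Sigma_j$. Likewise $Q_j$ defines one over a collar
of $\gamma_j$. Choose a section over each collar with values in $Q_j$. By a
partition of unity, their restrictions to the $\gamma_j$ extend to a continuous
section $s$ over $\Sigma$ which takes values in $C_j$ over $\Sigma_j$.
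Lemma~\ref{lem:split}, applied to $\xi_j$ over $\Sigma_j$, gives a splitting
$E_\rho=N_+\oplus N_-$ over all of $\Sigma$.

\smallskip
\emph{Step 2: the Euler numbers.} Lift $\Sigma_j$ to the convex hull of
$\Lambda_j$ and put $f_j(u)=p_\pm\ell_j(u^+)$. This is $\Gamma_j$-equivariant,
so it defines a map $T^1\Sigma|_{\Sigma_j}\to\PP(N_\pm)$. The maps $f_0$ and
$f_j$ agree on the velocity vectors of $\gamma_j$, because $\ell_0(\gamma_j^+)$
and $\ell_j(\gamma_j^+)$ both equal the $\lambda_j^3$-eigenline of
$\rho(\gamma_j)$. The winding numbers are $(3,-1)$ over $\Sigma_0$ and $(1,1)$
over the other pieces. By Lemma~\ref{lem:PH},
\[
e_+=\frac{3k+(2g-2-k)}2=g-1+k,\qquad e_-=\frac{-k+(2g-2-k)}2=g-1-k.
\]
In particular $E_\rho$ has degree $2g-2$, so $\rho$ is maximal.

\smallskip
\emph{Step 3: $s$ is a cone section.} The limit curve $\xi$ of $\rho$ agrees
with $\xi_j$ on $\Lambda_j$. For $\gamma\in\Gamma_j\moins\{1\}$ we therefore
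have
\[
\det\rho(\gamma)|_{\xi(\gamma^+)}=\det\rho_j(\gamma)|_{\xi_j(\gamma^+)}>0.
\]
The groups $\Gamma_j$ generate $\Gamma$, so $sw_1(\rho)=0$. Orient $\xi$ like
$\xi_0$ at $\gamma_1^+$. By Lemma~\ref{lem:orient} the two orientations agree on
all of $\Lambda_0$. Thus $\xi$ is oriented like $\xi_j$ at $\gamma_j^+$, and by
the same lemma on all of $\Lambda_j$. Hence $C_j=C(\xi,\Lambda_j)\subset C(\xi)$
for every $j$. So $s$ is a cone section for $\rho$, and $d(\rho)=k$ by Step~2.
\end{proof}

\subsection{Twisted diagonal representations}\label{sec:twisted}

\begin{prop}\label{prop:twisted}
Let $n\geq2$, and let $(w_1,w_2)$ be admissible, with $w_1\neq0$ if $n=2$. Then
$(w_1,w_2)=(sw_1,sw_2)$ for some representation of the form \eqref{eq:sum}.
\end{prop}

\begin{proof}
The line bundle $L_\iota$ restricts to a M\"obius band on each fiber of $\pi$,
so we may take $v=sw_1(\iota)$. By \eqref{eq:euler}, the class
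$v^2=sw_2(\iota\oplus\iota)$ lies in $\h^2(\Sigma;\FF_2)$.

The bundle $L_\rho$ of the sum \eqref{eq:sum} has total Stiefel--Whitney class
$\prod_i(1+v+a_i)$. If $\sigma_1,\sigma_2$ denote the first two elementary
symmetric functions of the $a_i$, this gives
\[
sw_1+nv=\sigma_1,\qquad sw_2+(n-1)\,v\,sw_1=\tbinom n2v^2+\sigma_2.
\]
So it suffices to realize every pair
$(\sigma_1,\sigma_2)\in\h^1(\Sigma;\FF_2)\times\h^2(\Sigma;\FF_2)$, with
$\sigma_1\neq0$ if $n=2$. The cup product on $\h^1(\Sigma;\FF_2)$ is alternating
and nondegenerate. For $n\geq3$, the choice
\[
(a_1,\dots,a_n)=(c+a,\;c+b,\;c+a+b,\;0,\dots,0)
\]
gives $(\sigma_1,\sigma_2)=(c,ab)$, which is arbitrary. For $n=2$, the choice
$(a,a+c)$ gives $(c,ac)$, and $ac$ is arbitrary when $c\neq0$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}}

Let $n\geq3$. Proposition~\ref{prop:twisted} provides one non-Hitchin standard
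representation for each of the $2^{2g+1}$ admissible pairs. These
representations lie in distinct components. By \eqref{eq:bound} there is no
other non-Hitchin component. This proves Theorem~\ref{thm:A}.

Let $n=2$. Proposition~\ref{prop:twisted} provides one standard representation
for each of the $2(2^{2g}-1)$ admissible pairs with $w_1\neq0$. The
representation $\iota\oplus\iota$ and the hybrid representations of types
$1,\dots,2g-3$ have $sw_1=0$ and $d=0,1,\dots,2g-3$ respectively. None of these
is Hitchin, since Hitchin representations have $sw_1=0$ and $d=2g-2$ by
Lemma~\ref{lem:wind}. We have thus found
\[
2(2^{2g}-1)+(2g-2)=2^{2g+1}+2g-4
\]
distinct non-Hitchin components, and by \eqref{eq:bound} these are all. By
\eqref{eq:euler}, the Euler classes of those with $sw_1=0$ run exactly once
through the cyclic group of order $2g-2$ generated by $[\Sigma]$. This proves
Theorem~\ref{thm:B}.

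In both cases each non-Hitchin component contains one of the models just listed.
Each Hitchin component contains an irreducible Fuchsian representation by
definition. This proves Theorem~\ref{thm:C}. \qed

\end{document}
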